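\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mypar}[1]{\subsection*{#1}}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\red}{\mathrm{red}}

\title{Isomorphism problem over Boolean algebra\\ and vector space atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether two given structures, definable over a fixed structure of atoms, are isomorphic. The isomorphism itself need not be definable. We prove that this is decidable for a class of atoms that we call self-similar, and for all atoms definable in them. This covers the atomless Boolean algebra, vector spaces over finite fields (with or without a valuation) and the homogeneous binary tree. The core result is an effective Cantor--Bernstein theorem: after adding finitely many first-order definable relations, which an algorithm can find, two structures are isomorphic if and only if they embed in each other.
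\end{abstract}

\section{Introduction}

A \emph{definable structure} is a relational structure, usually infinite, described by finitely many first-order formulas over a fixed structure of \emph{atoms}. Such descriptions can be handed to an algorithm. One would like the algorithm to tell whether two of them give the same structure up to isomorphism.

\begin{example}\label{ex:intro}
Let the atoms be the countable atomless Boolean algebra $\BA$, and write $+$ for symmetric difference. Equip the sets
\[
A=\{\,x \mid x\in\BA,\ x\neq0\,\},\qquad
B=\{\,(x,y)\mid x,y\in\BA,\ (x,y)\neq(0,0)\,\}
\]
with the ternary relation $u+v+w=0$. Both structures describe the points and lines of the countable projective space over the two-element field, so they are isomorphic.

However, no bijection between $A$ and $B$ is definable. Suppose that one is, with parameters in a finite subalgebra $C$. It must match those elements of $A$ and of $B$ that are fixed by all automorphisms fixing $C$. There are $|C|-1$ of the former and $|C|^2-1$ of the latter.\qed
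\end{example}

Keshvardoost, Klin, Lasota, Ochremiak and Toru\'nczyk~\cite{KKLOT} showed how to decide the existence of a \emph{definable} isomorphism, for atoms that are dense and have least supports. They left open the existence of an arbitrary isomorphism. Vector spaces and Boolean algebras lack least supports, so they fall outside even that result.

\mypar{Contribution}
We prove that the isomorphism problem, with no restriction on the isomorphism, is decidable over each of the following atoms, and over any finite disjoint union of them (Theorem~\ref{thm:main}):
\begin{itemize}
\item the countable atomless Boolean algebra;
\item the countable vector space over any finite field, also when equipped with a valuation onto the rationals;
\item every structure definable in these, for instance affine and projective spaces, the homogeneous binary tree, the cyclic order, the dense order and the pure set.
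\end{itemize}
The inputs may have parameters and infinite definable signatures, as in~\cite{KKLOT}. The main cases are the first two. These atoms are not homogeneous in any finite relational vocabulary, and they define infinite algebraic structures. For example, the countable atomless Boolean power of every finite algebra is definable over $\BA$.

All cases follow from one assumption, \emph{self-similarity}. It says that the atoms are built from $n$ copies of themselves, for every $n$, by one simple rule.

The difficulty is to certify that an isomorphism exists, since by Example~\ref{ex:intro} there may be none that we can write down. We certify instead that every self-embedding can be undone on finite sets, one element at a time. Two structures with this property are isomorphic as soon as they embed in each other. A well-quasi-order argument shows that the property holds after adding finitely many definable relations, and a Ramsey argument shows that it can be tested.

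Two further results follow. First-order definability of a relation in a definable structure is decidable. Also, every first-order reduct of self-similar atoms is interdefinable with a model-complete structure over a finite signature. In particular the atomless Boolean algebra, which has infinitely many reducts~\cite{BCS}, has only countably many.

\mypar{Motivation and related work}
Decision problems for definable structures are studied in~\cite{KKOT,KLOT,HK}; see~\cite{Boj} for background. In the related setting of automatic structures, isomorphism is $\Sigma^1_1$-complete~\cite{KNRS}. Bodirsky, Pinsker and Tsankov~\cite{BPT} decide primitive positive and existential definability over finitely bounded homogeneous Ramsey structures, and ask about first-order definability. Feller and Pinsker~\cite{FP} decide bi-definability in that setting after passing to model-complete cores. This step forgets the isomorphism type, and they ask whether it can be avoided.

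We borrow two ideas. Well-quasi-ordering the initial segments of a lexicographic enumeration goes back to Ahlbrandt and Ziegler~\cite{AZ} and Hrushovski~\cite{Hru}. The order on words used below also appears in the work of Sam and Snowden~\cite{SS}. Finding invariant solutions by extreme amenability comes from~\cite{BPT,KKOT}.

Structures definable over the pure set or a plain vector space are $\omega$-stable. Their classification~\cite{Hru,CH} has effective aspects and may offer another route to those two cases. It does not apply to Boolean algebras, valuations or trees, and we do not use it.

\section{Preliminaries}\label{sec:prelim}

Fix a countably infinite structure of atoms $\M$, with universe $M$ and a finite vocabulary. Operations are represented by their graphs.

\mypar{Definable structures}
We use the definitions of~\cite{KKLOT}. A definable set is given by a finite union of nested set-builder expressions with first-order guards and finitely many parameters from $M$. A definable structure has a definable signature of bounded arity, a definable universe and a definable interpretation of the symbols. Over a finite signature these are, effectively and up to isomorphism, the first-order interpretations in $\M$ with parameters~\cite{KLOT}. The parameters of an input are specified by a formula defining their orbit.

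\medskip\noindent
{\sffamily Problem:} {\sc Isomorphism}$(\M)$\\
{\sffamily Input:} A definable signature $\Sigma$ and definable $\Sigma$-structures $\A$, $\B$.\\
{\sffamily Decide:} Are $\A$ and $\B$ isomorphic?

\mypar{Types and reducts}
The \emph{type} of a tuple of atoms is its orbit under $\Aut(\M)$. We assume that $\M$ is \emph{effectively $\omega$-categorical}: its theory is decidable, there are finitely many types of $k$-tuples for every $k$, and formulas defining them can be computed from $k$.

A \emph{reduct} is a structure with universe $M$ whose relations are definable without parameters. Equivalently, its relations are unions of types. Every reduct is $\omega$-categorical. Embeddings are injective, and they preserve and reflect all relations.

\mypar{Self-similarity}
For a word $w$, let $\red(w)$ be the word that keeps only the first occurrence of each letter. Elements of $M^n$ will be called \emph{rows}. A $k$-tuple of rows is a matrix whose $n$ \emph{columns} are $k$-tuples of atoms.

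Suppose that we are given a bijection $c_n\colon M^n\to M$ for each $n\ge1$. Define the type of a tuple of rows as the type of its image under $c_n$. We call $\M$ \emph{self-similar} if these bijections, and a finite set $F\subseteq M$, can be chosen so that:
\begin{enumerate}
\item[(S1)] the type of a tuple of rows whose columns have types $t_1,\dots,t_n$ is a computable function of $\red(t_1\cdots t_n)$, independent of $n$;
\item[(S2)] every type is the type of a tuple of rows from $F^n$, for some $n$.
\end{enumerate}
Through $c_n$, every reduct $\A$ has a copy $\A[n]$ with universe $M^n$. A type-preserving bijection $M^n\to M^m$ is an isomorphism $\A[n]\to\A[m]$, and every type-preserving map between finite sets of rows extends to such a bijection. By (S1), applying an automorphism of $\M$ in each column preserves types.

\begin{example}\label{ex:ba}
The algebra $\BA$ is self-similar. Its power $\BA^n$ is countable and atomless, so we may take for $c_n$ an isomorphism. The type of $(x_1,\dots,x_k)$ says which of the $2^k$ intersections of the $x_i$ and their complements are nonzero. An intersection of rows is nonzero if and only if it is nonzero in some column, which gives (S1). Every finite subalgebra is isomorphic to some $\{0,1\}^n$, which gives (S2) with $F=\{0,1\}$.\qed
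\end{example}

\begin{example}\label{ex:val}
For a finite field $K$, let $\Val_K$ be the vector space of finitely supported functions $\mathbb Q\to K$, with the relation $v(x)\le v(y)$. Here $v(x)$ is the least point of the support of $x$, and $v(0)=\infty$.

Let $W$ be a finite subspace and let $y\notin W$ have maximal value in its coset $y+W$. Then $v(y)$ is not the value of an element of $W$. So the structure on $W+Ky$ is determined by the position of $v(y)$ among the values of $W$, and every position occurs. By back-and-forth, isomorphisms between finite subspaces extend to automorphisms. Thus the type of a tuple $\bar x$ is given by the comparisons $v(\ell(\bar x))\le v(\ell'(\bar x))$ for linear forms $\ell,\ell'$, and $\Val_K$ is effectively $\omega$-categorical.

A row is a function on $n$ consecutive copies of $\mathbb Q$. This order is isomorphic to $\mathbb Q$, which gives $c_n$. Each comparison is decided by the first column in which one of the two forms is nonzero, so (S1) holds. Every finite subspace has a basis with distinct values, so subspaces of equal finite dimension are isomorphic. Hence (S2) holds for any one-dimensional subspace $F$.

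The values of nonzero vectors form a definable copy of $(\mathbb Q,\le)$. For $|K|=2$, the relation $v(y-z)>v(x-y)$ is the homogeneous binary-branching $C$-relation, that is, the leaf structure of the dense binary tree~\cite{AN}.\qed
\end{example}

If $\M_1$ and $\M_2$ are self-similar, then so is $M_1\times M_2$ with all relations of both structures, including equality, imposed on the respective coordinates. Its types are pairs of types, and one takes $F=F_1\times F_2$. A common $n$ in (S2) is obtained by repeating columns. The disjoint union of $\M_1$ and $\M_2$ is definable in this product.

\section{Correctability}\label{sec:correct}

From now on $\M$ is self-similar. Fix a linear order on $F$ and order each $F^n$ lexicographically. For $a\in F^n$, let $S_a$ be the set of rows in $F^n$ that are strictly smaller than $a$.

A \emph{challenge} is a pair $(a,b)$ with $a\in F^n$ and $b\in M^n$, for some $n$. Its \emph{correction} is the finite set of pairs
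\[
p_{a,b}=\{\,(s,s)\mid s\in S_a\,\}\cup\{(b,a)\}.
\]
The challenge is \emph{legal} for a reduct $\A$ if $p_{a,b}$ is a partial isomorphism of $\A[n]$. We call $\A$ \emph{correctable} if it has the following property:
\begin{quote}\itshape
The correction of every legal challenge extends to a self-embedding of $\A[n]$.
\end{quote}
We need two technical results, proved in Sections~\ref{sec:bounded} and~\ref{sec:test}.

\begin{theorem}\label{thm:bounded}
For every reduct $\A$, over any signature, there is a number $k$ with the following property. For every challenge $(a,b)$, if each subset of $p_{a,b}$ of size at most $k$ extends to an automorphism of $\A[n]$, then so does $p_{a,b}$.
\end{theorem}

\begin{theorem}\label{thm:test}
Given reducts $\A,\B$ over the same finite signature, one can decide whether $\A$ embeds in $\B$, and whether $\A$ is correctable.
\end{theorem}

Let us first see how they are used.

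\begin{lemma}\label{lem:invert}
Let $\A$ be a reduct and let $E\supseteq\Aut(\M)$ be a monoid of self-embeddings of $\A$. Suppose that the correction of every legal challenge extends to a member of $E$ (transported to $\A[n]$). Then for every self-embedding $f$ of $\A$ and every finite $X\subseteq M$ there is $g\in E$ such that $gf$ is the identity on $X$.
\end{lemma}

\begin{proof}
By (S2) we may identify $\A$ with some $\A[n]$ so that $X\subseteq F^n$. Go through $a\in F^n$ in increasing order, starting with $g$ the identity. Suppose that $gf$ is the identity on $S_a$, and put $b=gf(a)$. Then $p_{a,b}$ is the inverse of a restriction of the embedding $gf$, so $(a,b)$ is legal. Extend $p_{a,b}$ to $h\in E$. Then $hgf$ is the identity on $S_a\cup\{a\}$.
\end{proof}

\begin{lemma}\label{lem:cb}
Two correctable reducts that embed in each other are isomorphic.
\end{lemma}

\begin{proof}
Let $p$ be a finite partial map from $\A$ to $\B$ that extends to an embedding $f\colon\A\to\B$. Take any embedding $e\colon\B\to\A$. By Lemma~\ref{lem:invert} there is a self-embedding $g$ of $\A$ such that $gef$ is the identity on the domain of $p$. So $p^{-1}$ extends to the embedding $ge\colon\B\to\A$.

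By symmetry, a finite partial map extends to an embedding of $\A$ in $\B$ if and only if its inverse extends to an embedding of $\B$ in $\A$. These maps form a nonempty back-and-forth system.
\end{proof}

\begin{theorem}\label{thm:main}
{\sc Isomorphism}$(\M)$ is decidable whenever $\M$ is self-similar, or is definable over a self-similar structure.
\end{theorem}

\begin{proof}
We treat here the essential case, where $\M$ is self-similar and $\A,\B$ are reducts over a finite signature. The general case is reduced to it at the end of Section~\ref{sec:test}.

Enumerate the first-order formulas over that signature with at least one free variable. Let $\A_m$ and $\B_m$ be the expansions by the relations that the first $m$ formulas define. Using Theorem~\ref{thm:test}, search for $m$ such that both $\A_m$ and $\B_m$ are correctable. Then answer ``yes'' if and only if they embed in each other. The answer is right by Lemma~\ref{lem:cb}, since $\A\cong\B$ is equivalent to $\A_m\cong\B_m$.

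To see that the search ends, take $k$ for $\A$ from Theorem~\ref{thm:bounded}. The group $\Aut(\A)$ has finitely many orbits of $k$-tuples, all definable in $\A$. For large $m$ they are therefore relations of $\A_m$. If a challenge is legal for $\A_m$, then each subset of its correction of size at most $k$ extends to an automorphism of $\A[n]$. Hence so does the whole correction. As $\Aut(\A)=\Aut(\A_m)$, the structure $\A_m$ is correctable for all large $m$. The same holds for $\B_m$.
\end{proof}

\begin{corollary}
Over the atoms of Theorem~\ref{thm:main}, given a definable structure $\A$ over a finite signature and a definable relation $R$ on its universe, one can decide whether $R$ is first-order definable in $\A$ without parameters.
\end{corollary}

\begin{proof}
By $\omega$-categoricity, $R$ is not definable exactly when $(\A,\bar x)\cong(\A,\bar y)$ for some $\bar x\in R$ and $\bar y\notin R$. Up to atom automorphisms fixing the parameters, there are finitely many pairs $(\bar x,\bar y)$ to try.
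\end{proof}

The next consequence does not depend on Theorem~\ref{thm:test}, and will be used in its proof.

\begin{corollary}\label{cor:finite}
For every reduct $\A$ there is $k\geq2$ such that every map $M\to M$ preserving each $\Aut(\A)$-orbit of $k$-tuples agrees on every finite set with an automorphism of $\A$. Consequently, $\A$ is interdefinable with a model-complete structure over a finite signature, and $\M$ has countably many reducts up to interdefinability.
\end{corollary}

\begin{proof}
Take $k\ge2$ from Theorem~\ref{thm:bounded}, and let $\A'$ have one relation for each $\Aut(\A)$-orbit of $k$-tuples. Lemma~\ref{lem:invert} applies to $\A'$ with $E=\Aut(\A)$, which gives the first statement. It follows that $\Aut(\A')=\Aut(\A)$ and that all self-embeddings of $\A'$ are elementary. For $\omega$-categorical structures, these properties mean interdefinability and model completeness, respectively.
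\end{proof}

\section{On the role of the assumptions}

Correctability cannot be dropped from Lemma~\ref{lem:cb}.

\begin{example}
Consider the disjointness graphs on $\BA\setminus\{0\}$ and on $\BA\setminus\{0,1\}$. The second is an induced subgraph of the first. The first embeds in the second, because the algebra below any nonzero element is isomorphic to $\BA$. Yet only the first has an isolated vertex.\qed
\end{example}

In Theorem~\ref{thm:bounded} it is essential that the fixed sets are the initial segments $S_a$.

\begin{example}
Let $\A$ be the group $(\BA,+)$. Take linearly independent $s_1,\dots,s_k,b$ and put $a=s_1+\dots+s_k$. The map that fixes every $s_i$ and sends $b$ to $a$ does not extend to an automorphism, although all its proper restrictions do. So no expansion of $\A$ by finitely many definable relations has quantifier elimination.\qed
\end{example}

Self-similarity is a real restriction. By (S1), the number of types of one element over the set $F^n$ is at most exponential in $n$. In the random graph it would be at least $2^{|F|^n}$, so the random graph is not self-similar. We make no claim about it, nor about the universal partial order. We also give no complexity bound, since the search in Theorem~\ref{thm:main} terminates by a well-quasi-order argument.

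\section{Constraint systems via group actions}\label{sec:tools}

This section prepares the tool for Theorem~\ref{thm:test}.

\mypar{Ramsey actions}
An \emph{action} is a nonempty countable set $X$ with a group of permutations that has finitely many orbits on each $X^k$. It is \emph{effective} if an algorithm lists these orbits and computes their behaviour under permuting, deleting and duplicating coordinates. Invariant relations are then finite objects, and first-order statements about them can be evaluated.

An action is \emph{Ramsey} if its group, with the topology of pointwise convergence, is extremely amenable. This means that every continuous action of the group on a nonempty compact Hausdorff space has a fixed point.

A nonempty finite set with the trivial group is an effective Ramsey action. Such actions are closed under finite products. They are also closed under passing to the stabiliser of a tuple, because open subgroups of extremely amenable groups are extremely amenable~\cite{BPT}.

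We need one more construction. It rests on the canonical linear order on $\BA$, studied in~\cite[Section~6]{KPT}. List the parts of every finite partition of $1$ in decreasing order. Then:
\begin{enumerate}
\item[(O1)] if $\pi'$ refines $\pi$, the parts of $\pi$ are listed in the order in which they are first met along $\pi'$;
\item[(O2)] any two partitions with equally many parts are related by an order-preserving automorphism;
\item[(O3)] the group $H$ of order-preserving automorphisms is extremely amenable.
\end{enumerate}
Property (O3) is a form of the Graham--Rothschild theorem~\cite{GR}.

For an action of a group $G$ on $X$, let $X^\star$ be the set of \emph{step functions}, that is, locally constant functions from the Stone space of $\BA$ to the discrete set $X$. On it acts the group generated by $H$ and by the $G$-valued step functions, the latter acting pointwise.

Given a tuple over $X^\star$, choose a partition with $n$ parts on which all its entries are constant. Listing the values gives a tuple of rows in $X^n$, which we call a \emph{sample}. Its \emph{trace} is $\red(q_1\cdots q_n)$, where $q_i$ is the $G$-orbit of the $i$-th column. By (O1), all samples of a tuple have the same trace.

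\begin{lemma}\label{lem:star}
Two tuples over $X^\star$ are in the same orbit if and only if they have the same trace. If $X$ is an effective Ramsey action, then so is $X^\star$, uniformly in $X$.
\end{lemma}

\begin{proof}
Traces are invariant. Conversely, fix a representative of each $G$-orbit of tuples. A $G$-valued step function turns any tuple over $X^\star$ into one whose columns are all representatives. Its level sets form a partition listed according to the trace, so (O2) gives the first statement. Every nonempty repetition-free word of orbits is a trace. An operation on coordinates acts on a trace letter by letter, followed by $\red$. So $X^\star$ is effective.

Let the group of $X^\star$ act continuously on a nonempty compact Hausdorff space. The $G$-valued step functions that are constant on a given partition form a continuous image of a finite power of $G$. So they have a nonempty closed set of common fixed points. These subgroups form a directed family, so by compactness all $G$-valued step functions have a common fixed point. The compact set of such points is preserved by $H$, which normalises the step functions. By (O3) it contains a point fixed by $H$.
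\end{proof}

\mypar{Constraint systems}
A \emph{system} of arity $r$ consists of a countable set $V$ of variables and, for every $\bar v\in V^r$, a set of \emph{allowed} types of $r$-tuples of atoms. A \emph{solution} is a map $V\to M$ that sends every $\bar v$ to a tuple of an allowed type. A system is solvable if all its finite subsystems are. This follows from K\H{o}nig's lemma, applied to the types of partial solutions along an enumeration of $V$.

\begin{lemma}\label{lem:solve}
Given an effective Ramsey action on $V$ and an invariant system with variables $V$, one can decide whether the system is solvable.
\end{lemma}

\begin{proof}
By (S2), a solvable finite subsystem has a solution by rows in some $F^n$. We describe the columns of such solutions independently of $n$.

Put $T=V^r\times F^r$. Think of $(\bar v,p)\in T$ as a name for the first column in which $\bar v$ takes the value $p$. A \emph{table} consists of a total preorder $\le$ on $T$, a function $t\colon V\times T\to F$, and, for each $\bar v\in V^r$, a nonempty repetition-free word $p_1\cdots p_m$ over $F^r$, such that:
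\begin{enumerate}
\item[(1)] the tuple of rows with columns $p_1,\dots,p_m$ has a type allowed for $\bar v$;
\item[(2)] $t(\bar v,(\bar v,p_i))=p_i$ for each $i$, and $(\bar v,p_1)<\dots<(\bar v,p_m)$;
\item[(3)] for every $\tau\in T$ there is $i$ with $t(\bar v,\tau)=p_i$ and $(\bar v,p_i)\le\tau$.
\end{enumerate}
Here $t$ is applied to tuples coordinatewise. We claim that the system is solvable if and only if it has a table.

Suppose that it is solvable. For a finite $V_0\subseteq V$, take a solution by rows in $F^n$. Assign to each $(\bar v,p)\in V_0^r\times F^r$ the first column in which $\bar v$ takes the value $p$, or the first column of all if there is no such column. Read off $t$, the preorder and the words from the solution. This satisfies all requirements that mention only $V_0$. Each requirement involves finitely many finite-valued entries of the table, so a table exists by compactness.

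Conversely, take a table and a nonempty finite $V_0\subseteq V$. Order the finite set $T_0=V_0^r\times F^r$ linearly, refining $\le$, and assign to $v\in V_0$ the row $(t(v,\tau))_{\tau\in T_0}$. By (2) and (3), the columns of $\bar v\in V_0^r$ are exactly $p_1,\dots,p_m$, and the first occurrence of $p_i$ is at an index equivalent to $(\bar v,p_i)$ in the preorder. So the first occurrences come in the order $p_1,\dots,p_m$. By (1) and (S1) we have a solution on $V_0$. This proves the claim.

The tables form a closed invariant subset of a product of finite sets, on which the group acts continuously. So if there is a table, there is an invariant one. There are finitely many invariant candidates. We list them and check the requirements, which are first-order.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

For words over a finite alphabet, write $w\preceq w'$ if $w$ is obtained from $w'$ by deleting some occurrences of letters, none of them a first occurrence. Let $\hat w$ be $w$ with all first occurrences underlined, where underlined letters count as new letters. Then $w\preceq w'$ if and only if the two words use the same letters and $\hat w$ is a scattered subword of $\hat w'$. By Higman's lemma~\cite{Hig}, $\preceq$ is a well-quasi-order.

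Let $\bar f$ list $F$ in increasing order. The \emph{word} of a challenge $(a,b)$ has as its $i$-th letter the type of $(\bar f,a_i,b_i)$. This letter determines $a_i$, and it determines $b_i$ up to an automorphism fixing $F$.

\begin{claim}\label{cl:embed}
Let $(a,b)$ and $(a',b')$ be challenges of lengths $n$ and $n'$, with words $w\preceq w'$. Then there is a type-preserving bijection $\theta\colon M^n\to M^{n'}$ with $\theta(a)=a'$, $\theta(b)=b'$ and $\theta(S_a)\subseteq S_{a'}$.
\end{claim}

In particular $\theta$ carries $p_{a,b}$ to a subset of $p_{a',b'}$.

The theorem follows quickly. Call a challenge \emph{bad} if its correction does not extend to an automorphism of $\A[n]$. The words of bad challenges have finitely many $\preceq$-minimal elements. Choose a bad challenge for each of them, and let $k$ bound the sizes of their corrections. Any bad challenge $(a',b')$ lies above a chosen one $(a,b)$. The image of $p_{a,b}$ under $\theta$ is then a subset of $p_{a',b'}$, of size at most $k$, that does not extend to an automorphism of $\A[n']$. This proves Theorem~\ref{thm:bounded}.

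\begin{proof}[Proof of Claim~\ref{cl:embed}]
Let $w$ occupy the positions $j_1<\dots<j_n$ of $w'$. These include all first occurrences. Define $\sigma\colon\{1,\dots,n'\}\to\{1,\dots,n\}$ by $\sigma(j_i)=i$ and, for every other $j$, by $\sigma(j)=i$ where $j_i$ is the first occurrence of the letter $w'_j$. Then $w'_j=w_{\sigma(j)}$ for all $j$, and $j_i$ is the least preimage of $i$.

The map $x\mapsto x\circ\sigma$ from $M^n$ to $M^{n'}$ only inserts copies of earlier columns. So it preserves types, by (S1), and it maps $F^n$ to $F^{n'}$ preserving the lexicographic order. It sends $a$ to $a'$, and hence $S_a$ into $S_{a'}$.

In each column, $b\circ\sigma$ differs from $b'$ by an automorphism fixing $F$. Applying these automorphisms, we obtain a type-preserving map that also sends $b$ to $b'$. Restrict it to the finite set $S_a\cup\{a,b\}$ and extend it to a type-preserving bijection.
\end{proof}

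\section{Proof of Theorem~\ref{thm:test}}\label{sec:test}

Apply Corollary~\ref{cor:finite} to $\M$ itself. It gives a constant $r_0\ge2$ such that every map $M\to M$ that preserves the types of $r_0$-tuples preserves all types. Let $r\geq r_0$ bound the arities of the input signature.

The atoms need not form a Ramsey action, so we use a substitute. Let $X=F^\star$, where $F$ carries the trivial group. By Lemma~\ref{lem:star} this is an effective Ramsey action. A sample of a tuple over $X$ is a tuple of rows in some $F^n$. By (S1) its type is computable from the trace, and we call it the type of the tuple. By (S2), tuples over $X$ and tuples over $M$ have exactly the same types.

\mypar{Embeddings}
An embedding of $\A$ in $\B$ is a solution of the following system with variables $M$. Each $r$-tuple must go to a tuple that satisfies in $\B$ exactly the atomic formulas, including equalities, that it satisfies in $\A$. These constraints depend only on types, so they also define an invariant system with variables $X$. The two systems have the same finite subsystems up to renaming. Hence Lemma~\ref{lem:solve} decides embeddability.

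\mypar{Correctability}
There are infinitely many challenges to test. We express each as a system, and then merge these systems into finitely many invariant ones. The claims are proved after the outline.

For a challenge $(a,b)$, consider the system with two variables $h_x$ and $j_x$ for every row $x\in M^n$, and the following constraints:
\begin{enumerate}
\item[(i)] for every $r$-tuple of rows $\bar x$, the tuple $j_{\bar x}$ has the type of $\bar x$;
\item[(ii)] for every $r$-tuple of rows $\bar x$, the tuple $h_{\bar x}$ satisfies in $\A$ the same atomic formulas, including equalities, as $\bar x$ does in $\A[n]$;
\item[(iii)] $h_s=j_s$ for every $s\in S_a$, and $h_b=j_a$.
\end{enumerate}

\begin{claim}\label{cl:system}
This system is solvable if and only if $p_{a,b}$ extends to a self-embedding of $\A[n]$.
\end{claim}

Next we move the columns from $M$ to $X$. Let $Z$ be either of these sets. A \emph{framed challenge} over $Z$ is a tuple $(\bar e,a,b)$ of rows in $Z^n$ such that, in every column, the entries of $\bar e$ have the type of $\bar f$, and the entry of $a$ is one of them.

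In each column, identify the entries of $\bar e$ with the corresponding elements of $F$. This identifies $F^n$ with a subset of $Z^n$ that contains $a$, and so defines $S_a\subseteq Z^n$. Compute the type of a tuple of rows over $Z$ from the types of its columns, by the rule (S1). Legality and the constraints (i)--(iii) now make sense for framed challenges, with variables indexed by $Z^n$.

\begin{claim}\label{cl:frame}
The reduct $\A$ is correctable if and only if every legal framed challenge over $X$ has a solvable system.
\end{claim}

Let $\Lambda$ be the finite set of orbits of those tuples over $X$ that can be columns of framed challenges. A framed challenge over $X$ gives a word over $\Lambda$, and this word determines whether it is legal. Let $D$ be the language of legal words.

For a nonempty repetition-free word $u$, put $\langle u\rangle=\{\,w\mid\red(w)=u\,\}$. A \emph{pattern} is a concatenation $L_1\cdots L_m$, with $m\geq 1$, in which each factor is a single letter or a language $\langle u\rangle$.

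\begin{claim}\label{cl:patterns}
The language $D$ is a finite union of patterns, and such a union can be computed.
\end{claim}

\begin{claim}\label{cl:limit}
Given a pattern $L$, one can decide whether all framed challenges over $X$ with words in $L$ have solvable systems.
\end{claim}

To decide correctability, compute the patterns of Claim~\ref{cl:patterns} and test each by Claim~\ref{cl:limit}. The answer is right by Claim~\ref{cl:frame}. It remains to prove the four claims.

\begin{proof}[Proof of Claim~\ref{cl:system}]
If $g$ is a self-embedding extending $p_{a,b}$, then $h_x=c_n(g(x))$ and $j_x=c_n(x)$ is a solution.

Conversely, take a solution. By (i) and the choice of $r_0$, the map $x\mapsto j_x$ preserves all types. So some type-preserving bijection $\theta\colon M\to M^n$ inverts it on the finite set $S_a\cup\{a\}$. By (ii), the map $x\mapsto\theta(h_x)$ is a self-embedding of $\A[n]$. By (iii) it extends $p_{a,b}$.
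\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:frame}]
Over $M$, an automorphism in each column turns $\bar e$ into $\bar f$. So framed challenges over $M$ are ordinary challenges up to renaming. By Claim~\ref{cl:system}, $\A$ is correctable exactly when all legal ones have solvable systems.

Now take a legal framed challenge over one of the sets $M$, $X$, and a finite subsystem whose variables are indexed by rows $\bar x$. Replace each column of $(\bar e,a,b,\bar x)$ by a tuple of the same type over the other set. Legality, membership in $S_a$, and the constraints on $\bar x$ depend only on the types of these columns. So we obtain a legal framed challenge over the other set, whose system contains a copy of the given finite subsystem. Since solvability is determined by finite subsystems, the claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:patterns}]
First, $D$ is effectively regular. A challenge is illegal if and only if some atomic formula distinguishes $(a,\bar s)$ from $(b,\bar s)$, for a tuple $\bar s$ of at most $r$ elements of $S_a$. A nondeterministic automaton guesses $\bar s$ column by column. It keeps track of the lexicographic comparisons with $a$, and of the reduced word of the types of the columns of $(a,b,\bar s)$. By (S1) this suffices.

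Second, $D$ is downward closed for $\preceq$. Replacing each orbit in $\Lambda$ by its type preserves $\preceq$. By Claim~\ref{cl:embed}, the correction of the smaller word is then a copy of a subset of the correction of the larger one, and subsets of partial isomorphisms are partial isomorphisms.

Fix a set of letters $\Gamma\subseteq\Lambda$. Let $\hat D$ consist of the words $\hat w$ such that $w\in D$ uses exactly the letters in $\Gamma$. Every language closed under scattered subwords is a finite union of concatenations of single letters and languages $\Delta^*$, where $\Delta$ is a set of letters~\cite{ACBJ}. Write the subword closure of $\hat D$ in this form. No underlined letter occurs in any $\Delta$, since it occurs at most once in each word. Keep only the concatenations that contain the underlined copies of all letters of $\Gamma$. Because $D$ is downward closed, their union is exactly $\hat D$.

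Now erase the underlining, split each $\Delta^*$ into the empty word and finitely many languages $\langle u\rangle$, and take the union over all $\Gamma$. This writes $D$ as a finite union of patterns. To compute one such union, enumerate them all and test equality of regular languages.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:limit}]
Let $L=L_1\cdots L_m$. Put $Y_i=X$ if $L_i$ is a letter and $Y_i=X^\star$ otherwise. By Lemma~\ref{lem:star}, the product $Y=Y_1\times\dots\times Y_m$ is an effective Ramsey action.

A \emph{sample} of a tuple over $Y$ is obtained by taking a sample in each starred component, taking one column in each other component, and concatenating. It is a tuple of rows over $X$. Fix a tuple $(\bar e,a,b)$ over $Y$ whose $i$-th component has orbit $\lambda$ if $L_i$ is the letter $\lambda$, and has trace $u$ if $L_i=\langle u\rangle$. Every sample of this tuple is a framed challenge with word in $L$.

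For a tuple $\bar y$ over $Y$, consider a sample of $(\bar e,a,b,\bar y)$. The type of the rows sampling $\bar y$, their membership in $S_a$, and their equality with $a$ or $b$ are all determined by the first occurrences of column orbits. Hence they do not depend on the sample, and they are computable from the orbit of $(\bar e,a,b,\bar y)$. So (i)--(iii) define a system $P$ with variables $h_y,j_y$ for $y\in Y$. It is invariant under the stabiliser of $(\bar e,a,b)$, and Lemma~\ref{lem:solve} decides whether it is solvable. We show that this answers the question.

Suppose that all framed challenges with words in $L$ have solvable systems. A finite subsystem of $P$ mentions a finite tuple $\bar y$. Sampling $(\bar e,a,b,\bar y)$ copies this subsystem into the system of one such challenge. So all finite subsystems of $P$ are solvable, and so is $P$.

Conversely, take a framed challenge with word $w_1\cdots w_m$ of length $n$, where $w_i\in L_i$. For each starred component choose a partition with $|w_i|$ parts. Reading rows as step functions on these partitions gives an injection $X^n\to Y$, under which every tuple of rows is a sample of its image. By Lemma~\ref{lem:star}, the image of the challenge lies in the orbit of $(\bar e,a,b)$. Composing with a group element, we may assume that it equals $(\bar e,a,b)$. The injection then copies the whole system of the challenge into $P$. So that system is solvable if $P$ is.
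\end{proof}

This completes the proof of Theorem~\ref{thm:test}.

\mypar{The general case of Theorem~\ref{thm:main}}
We now reduce arbitrary inputs to reducts over a finite signature.

\emph{Signatures.} Let $\Sigma$, $\A$ and $\B$ be defined with parameters from a finite set $C$. The expression for $\Sigma$ provides finitely many $C$-definable partial maps from tuples of atoms to $\Sigma$, whose images cover $\Sigma$. Let $\A^+$ be the disjoint union of $A$, $\Sigma$ and $M$, with the following finitely many relations:
\begin{itemize}
\item predicates for the three parts and for each element of $C$;
\item the relations of $\M$, and the graphs of the partial maps above;
\item for each arity, the relation $\{\,(\sigma,\bar x)\mid\bar x\in\sigma^{\A}\,\}$.
\end{itemize}
Define $\B^+$ in the same way. An isomorphism $\A\to\B$ extends by the identity to $\A^+\to\B^+$. Conversely, an isomorphism $\A^+\to\B^+$ restricts to an automorphism $\pi$ of $\M$ that fixes $C$, and it acts on $\Sigma$ as $\pi$ does. Since $\B^+$ is $C$-definable, $\pi$ induces an automorphism of $\B^+$. Composing with its inverse gives an isomorphism that fixes $\Sigma$ pointwise, and hence $\A\cong\B$.

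The structures $\A^+$ and $\B^+$ are interpretations over a finite signature, and interpretations compose. So if the atoms are only definable over a self-similar structure, we may pass to that structure now.

\emph{Parameters and quotients.} Let $\A^+$ be interpreted with parameters $\bar c$, by a domain formula $\delta(\bar c,\bar x)$, an equivalence $\approx$, and formulas for the relations. Consider all tuples $(\bar c',y,y',\bar x,\bar z)\in M^d$, where $\bar z$ is nonempty. Call such a tuple \emph{proper} if $\bar c'$ has the type of $\bar c$, $y\ne y'$, and $\delta(\bar c',\bar x)$ holds.

Equip $M^d$ with a predicate for the proper tuples and with the equivalence relation on them of having the same $(\bar c',y,y')$. Inside each class, interpret $\approx$ and the relations by their formulas with parameters $\bar c'$, ignoring $\bar z$. The result is defined without parameters. It consists of infinitely many improper elements and infinitely many copies of $\A^+$, in which every element is replaced by an infinite $\approx$-class. Its isomorphism type therefore determines, and is determined by, that of $\A^+$. Do the same for $\B^+$, padding $\bar z$ to get the same $d$.

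\emph{Dimension.} Regard $M^d$ as a structure with the relations of $\M$, including equality, imposed on all choices of coordinates. Its types of $k$-tuples are the types of $dk$-tuples of $\M$. It is self-similar, with the finite set $F^d$, and the two structures just built are reducts of it.

The algorithm of Theorem~\ref{thm:test} uses only the list of types, the type of $\bar f$, the rule (S1) and the constant $r_0$. For $M^d$, the first three are computable from $d$. The constant stays the same. Indeed, a map $M^d\to M^d$ that preserves the types of $r_0$-tuples preserves equalities between coordinates, so it is induced by a map $M\to M$ that preserves the types of $r_0$-tuples. Thus the algorithm of Section~\ref{sec:correct} works uniformly in $d$, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
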